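\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{{\bf Rigidity of Holomorphic Anosov Diffeomorphisms in Codimension Two}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\Hol}{\mathcal H}
\newcommand{\wt}{\widetilde}

\begin{document}
\maketitle

\noindent{\bf Abstract}--{\it We show that a transitive holomorphic Anosov diffeomorphism is topologically conjugate to an infranilmanifold automorphism as soon as its stable distribution is holomorphic of complex codimension two. From this we obtain the conjecture of Ghys for transitive diffeomorphisms with holomorphic distributions in codimension two, and hence in all dimensions up to five. The manifold need not be K\"ahler, and nothing is assumed about its topology.}

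\section{Introduction}

The classification of Anosov diffeomorphisms is an old open problem. Since the work of \'E. Ghys {\bf [Gh]}, the holomorphic ones are expected to be completely rigid. This paper treats that question on arbitrary compact complex manifolds.

Let $M$ be a compact connected complex manifold with a Hermitian metric. A biholomorphism $f$ of $M$ is Anosov if there is a continuous invariant splitting
$$TM=E^+\oplus E^-$$
such that some iterate of $Df$ expands $E^+$ and contracts $E^-$. The unstable distribution $E^+$ and the stable distribution $E^-$ are complex subbundles. They are tangent to continuous foliations $\F^\pm$, whose leaves $W^\pm_x$ are simply connected complex submanifolds. All dimensions below are complex.

The models are the following. Let $N$ be a simply connected real nilpotent Lie group with a left-invariant complex structure. Let $\Gamma$ be a group of affine biholomorphisms of $N$ which acts freely and contains a lattice of $N$ with finite index. Then $\Gamma\backslash N$ is called a {\it complex infranilmanifold}. Ghys conjectured that every holomorphic Anosov diffeomorphism is biholomorphically conjugate to an affine automorphism of such a manifold.

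In {\bf [Gh]} he proved this for surfaces, and he obtained the topological classification when $f$ is transitive and one of $E^\pm$ is a line bundle. S. Cantat {\bf [Ca]} proved the conjecture when $M$ is projective and $E^\pm$ are holomorphic. Recently J. Zhang proved it in codimension one, and also when $M$ is homeomorphic to a torus and $E^\pm$ are holomorphic {\bf [Zh1]}. He also treated the maps which are bi-Lipschitz conjugate to an affine model {\bf [Zh2]}. Beyond codimension one, all these results assume that $M$ is projective or that its topology is already known. We remove such assumptions in codimension two.

\begin{theorem}
Let $f$ be a transitive holomorphic Anosov diffeomorphism of a compact connected complex manifold. Suppose that $E^+$ and $E^-$ are holomorphic and that one of them has dimension two. Then $f$ is biholomorphically conjugate to an affine automorphism of a complex infranilmanifold.
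\end{theorem}

This is the first codimension in which non-K\"ahler examples occur (compare {\bf [Ca]}, Example 1.5). Let $H$ be $\C^2$ with the law $(a,b)(z,w)=(a+z,\,b+w+\bar az)$. The two embeddings of $\mathbb Z[i,\sqrt2]$ in $\C$ fixing $i$ define a non-abelian lattice in $H\times H$. For $u=1+\sqrt2$, the map $(z,w)\mapsto(uz,u^2w)$ induces a diffeomorphism of the quotient to which Theorem 1 applies.

The difficulty is to determine the topology of $M$. For this one holomorphic distribution is enough.

\begin{theorem}
Let $f$ be a transitive holomorphic Anosov diffeomorphism of a compact connected complex manifold $M$. Suppose that $E^-$ is holomorphic and that $\dim E^+=2$. Then $\pi_1(M)$ is virtually nilpotent, and $f$ is topologically conjugate to a hyperbolic affine automorphism of an infranilmanifold.
\end{theorem}

The real codimension is four here. We assume neither a pinched spectrum, as in {\bf [BM]}, nor an invariant connection, as in {\bf [BL]}. Combining Theorem 1 with the codimension one case, we get

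\begin{corollary}
In dimension at most five, the conjecture of Ghys holds for all transitive holomorphic Anosov diffeomorphisms with holomorphic distributions.
\end{corollary}

\begin{corollary}
If $\dim M\le5$ and the canonical bundle of $M$ is trivial, then the conjecture holds for every holomorphic Anosov diffeomorphism of $M$ with holomorphic distributions.
\end{corollary}

We do not settle the full conjecture. Transitivity and the bound on the codimension are used in the proof, and there are affine examples whose distributions are not holomorphic {\bf [Zh1]}.

Section 2 contains some estimates and a criterion for $f$ to be topologically affine. Theorem 2 is proved in Section 3. The main point is that the holomorphic discs which are least expanded by $f$ give an entire curve whose images under stable holonomy are all polynomial. In Section 4 we deduce Theorem 1 and the corollaries.

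\section{Preliminaries}

In Sections 2 and 3, $f$ is transitive and $E^-$ is holomorphic. Then every stable leaf is dense, and the iterates of $f$ and their lifts to connected finite covers are transitive (see {\bf [KH]}). After replacing $f$ by an iterate, we suppose that it fixes a point $o$ and that
$$\|Df|_{E^-}\|\le\tfrac12,\qquad \|Df^{-1}|_{E^+}\|\le\tfrac12,\qquad \|Df^{\pm1}\|\le\Lambda .$$
We write $d^\pm$ and $B^\pm$ for distances and balls in the leaves, and $\Gamma=\pi_1(M)$. The letters $C$ and $\kappa$ denote positive constants, which may be enlarged finitely many times.

\subsection{Polynomial estimates}

For $y\in W^-_x$, let $h_{xy}:(W^+_x,x)\to(W^+_y,y)$ be the germ of stable holonomy, and let $H_{xy}$ be its differential at $x$. The germ is holomorphic because $\F^-$ is.

Fix a small $\epsilon\in(0,1)$ and an integer $K\ge2$ with the following properties. If $d^-(x,y)\le1$, then $h_{xy}$ is defined on $B^+(x,\epsilon)$ and moves its points by a stable distance at most $K$. Every ball of radius $3\epsilon$ in $M$ lies in a foliation box of $\F^-$ whose plaques have diameter at most $1$.

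\begin{lemma}\label{est}
$(i)$ We have $\|H_{xy}\|\le(2+d^-(x,y))^\kappa$. A stable ball of radius $R\ge2$ is covered by at most $R^\kappa$ stable balls of radius $1$.

$(ii)$ Let $R,L\ge2$. Let $\gamma$ be a path of length at most $R$ in $M$, and let $\sigma$ be a continuous path in a stable leaf with $\sigma(r)\in B^+(\gamma(r),L)$ for all $r$. Then the stable distance between the endpoints of $\sigma$ is at most $(RL)^\kappa$.
\end{lemma}

\begin{proof}
For the first assertion, write $H_{xy}=Df^{-n}H_{f^nx,f^ny}Df^n$, where $n\ge0$ is the least integer with $2^n\ge d^-(x,y)$. For the second, map the ball into a unit ball by $f^n$, with $n=\lceil\log_2R\rceil$, and cover the latter by balls of radius $\Lambda^{-n}$.

For $(ii)$, take the least $n$ with $2^{-n}L\le\epsilon$ and cut $\gamma$ into pieces of length at most $\epsilon\Lambda^{-n}$. Each corresponding piece of $f^{-n}\sigma$ lies in a ball of radius $3\epsilon$, hence in one plaque. So the required distance is at most $(1+R\Lambda^n/\epsilon)\Lambda^n$.
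\end{proof}

Put $X=W^+_o$. By the Poincar\'e--Dulac theorem (see the appendix of {\bf [RR]}), we can identify $(X,o)$ with $(\C^p,0)$ so that $f$ is a triangular polynomial automorphism. The maps $f^n$, $n\in\mathbb Z$, then have bounded degree. Thus the coordinates belong to a finite-dimensional $f$-invariant space $\mathcal P$ of polynomials.

\begin{lemma}\label{nf}
For $x\in X$ we have $|x|\le(2+d^+(o,x))^\kappa$ and $d^+(o,x)\le(2+|x|)^\kappa$.
\end{lemma}

\begin{proof}
We have $f^{-n}x\in B^+(o,1)$ for some $n\le C\log(2+d^+(o,x))$, and the coefficients of $f^n$ grow at most exponentially. This gives the first inequality. The maps $f^{-n}$ tend to $0$ exponentially fast near $0$, so their coefficients do too. Hence $|f^{-n}x|\le1$ for some $n\le C\log(2+|x|)$, and then $d^+(o,x)\le C\Lambda^n$.
\end{proof}

\subsection{Affine foliations}

An {\it intermediate foliation} is an $f$-invariant holomorphic foliation $\G$ of $M$ such that $T\G$ strictly contains $E^-$. We allow the foliation whose only leaf is $M$. The bundle $A=T\G\cap E^+$ is preserved by $Df$ and by the maps $H_{xy}$. It is tangent to a subfoliation of $\F^+$, with leaves $W^A_x$ and leaf distance $d^A$.

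A {\it linearization} of $A$ is a continuous family of biholomorphisms $\zeta_x:A_x\to W^A_x$ such that
$$\zeta_x(0)=x,\qquad D_0\zeta_x=\mathrm{Id},\qquad f\circ\zeta_x=\zeta_{fx}\circ D_xf .$$
Applying $f^{-n}$ as above, we get
\begin{equation}\label{zeta}
d^A(x,\zeta_x\xi)\le(2+\|\xi\|)^\kappa,\qquad \|\xi\|\le(2+d^A(x,\zeta_x\xi))^\kappa .
\end{equation}
If $A$ is a line bundle, a linearization exists. It is the non-stationary Koenigs limit $\zeta_x=\lim f^n\circ e_{f^{-n}x}\circ D_xf^{-n}$, where the $e_y$ are uniform holomorphic parametrizations of the plaques, tangent to the identity (see {\bf [Gh]}, Proposition 3.1, and {\bf [Sa]}).

We call $\G$ {\it affine} if $A$ has a linearization for which the maps $\zeta_y^{-1}\zeta_x$, $y\in W^A_x$, and the germs $\zeta_y^{-1}h_{xy}\zeta_x$, $y\in W^-_x$, are affine.

Suppose that $\G$ is affine and put $k=\dim A$. Then $\F^-$ is transversely affine inside each leaf $G$ of $\G$. So the universal cover of $G$ has a developing map $t:\wt G\to\C^k$. It is a submersion defining the stable foliation, and each $t\circ\zeta_x$ is an affine bijection. For a path $\gamma$ from $x$ to $y$ in $\wt G$, put
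$$P_\gamma=(dt_y|_A)^{-1}\circ dt_x|_A:A_x\to A_y .$$
This parallel transport commutes with $Df$. It is uniformly bounded for paths of length at most $1$.

Let $\gamma:[0,R]\to\wt G$ have speed at most $1$, and let $a\in\C^k$. Define
$$\xi(r)=(dt_{\gamma(r)}|_A)^{-1}\big(a-t(\gamma(r))\big),\qquad\sigma(r)=\zeta_{\gamma(r)}\,\xi(r).$$
Since $t\circ\sigma\equiv a$, the continuous path $\sigma$ lies in a stable leaf. We call it the {\it shadow} of $\gamma$ at level $a$. If $a=t(\gamma(r_0))$, then integrating $dt$ along $\gamma$ gives
\begin{equation}\label{xi}
\|\xi(r)\|\le C\,\Big|\int_r^{r_0}\|P_{s\to r}\|\,ds\,\Big|,
\end{equation}
where $P_{s\to r}$ is the transport from $\gamma(s)$ to $\gamma(r)$.

\begin{lemma}\label{shadow}
$(i)$ If $R,L\ge2$ and $\|\xi\|\le L$ on $[0,R]$, then $\|P_\gamma^{\pm1}\|\le(RL)^\kappa$.

$(ii)$ If $\|P_\gamma\|\le e^{o(R)}$ uniformly for the leafwise paths of length at most $R$, then $\wt G$ has subexponential volume growth.
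\end{lemma}

\begin{proof}
By (\ref{zeta}) and Lemma \ref{est}$(ii)$, we can join $\gamma(0)$ to $\gamma(R)$ in $\wt G$ by a path tangent to $A$, a stable path, and another path tangent to $A$, all of length polynomial in $RL$. Each of them is shortened to length $1$ by $f^n$ or $f^{-n}$, with $n\le C\log(RL)$. Conjugating the transport by this iterate gives $(i)$.

For $(ii)$, apply (\ref{xi}) with $r_0=0$ to the paths starting at $x$. We find $L=e^{o(R)}$ such that the ball of radius $R$ about $x$ in $\wt G$ lies within $d^A$-distance $L$ of $B^-(x,L)$. Let $n=\lceil\log_2L\rceil$. The image of the ball under $f^{-n}$ lies in the leafwise $1$-neighbourhood of a stable ball of radius $L\Lambda^n$. By Lemma \ref{est}$(i)$ its volume is polynomial in $L$. Finally $f^n$ multiplies volumes by at most $\Lambda^{Cn}$.
\end{proof}

\subsection{Two topological lemmas}

We say that the stable holonomy is {\it complete} if, for each stable path $y(r)$, there is a continuous family of homeomorphisms $h_r:W^+_{y(0)}\to W^+_{y(r)}$ such that $h_0=\mathrm{Id}$, $h_r(y(0))=y(r)$, and every path $r\mapsto h_r(z)$ lies in a stable leaf. This property is unaffected by covers and iterates. The next lemma is standard (see {\bf [Gh]} and {\bf [BM]}).

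\begin{lemma}\label{gps}
If the stable holonomy is complete, then $\wt M$, with its two foliations, is the product $W^+_o\times W^-_o$. In particular $M$ is aspherical. Moreover $\Gamma$ acts faithfully on the space of stable leaves of $\wt M$.
\end{lemma}

\begin{proof}
A stable path and an unstable path with a common origin span a unique rectangle. So the local product at each point $x$ extends to a local homeomorphism $\Phi_x:W^+_x\times W^-_x\to M$. If $z=\Phi_x(u,v)$, the rectangles give homeomorphisms $W^\pm_x\to W^\pm_z$ which send $u$ and $v$ to $z$ and carry $\Phi_x$ to $\Phi_z$. Hence small product boxes are evenly covered, and $\Phi_x$ is the universal covering. Since the stable leaves of $M$ are simply connected, a nontrivial deck transformation preserves no stable leaf.
\end{proof}

We shall use a theorem of V. Nekrashevych ({\bf [Ne]}, Theorem 6.1): {\it if the local product structure of a connected, locally connected Smale space lifts to a global one on a covering with virtually nilpotent deck group, then the system is topologically conjugate to a hyperbolic affine automorphism of an infranilmanifold.}

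\begin{lemma}\label{solv}
If the stable holonomy is complete and $\Gamma$ is virtually solvable, then $\Gamma$ is virtually nilpotent, and the conclusions of Theorem 2 hold.
\end{lemma}

\begin{proof}
A solvable Poincar\'e duality group is polycyclic {\bf [Bi]}. So $\Gamma$ is torsion-free and virtually polycyclic. Let $F$ be its largest nilpotent normal subgroup. Then $\Gamma/F$ is virtually abelian. Choose a characteristic subgroup $\Gamma_0\supset F$ of finite index with $\Gamma_0/F$ abelian.

Let $\phi$ be the automorphism of $\Gamma$ given by a lift $\tilde f$ fixing a lift of $o$. By Lemma \ref{gps}, each positive iterate of $\tilde f$ has only one fixed point. So $\phi$ has no periodic element other than $1$.

The abelian group $\Gamma_0/F$ acts on the graded complex Lie algebra of $F$ with finitely many characters, and $\phi$ permutes them. An element killed by all these characters generates with $F$ a nilpotent normal subgroup of $\Gamma_0$, so it lies in $F$. Hence some iterate $\psi$ of $\phi$ is the identity on $\Gamma_0/F$.

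Thus $\Gamma_0$ acts on $F$ by $u\mapsto gu\psi(g)^{-1}$, and the stabilizer of $1$ is trivial. Since $\psi$ fixes no nontrivial element of $F$, it has no eigenvalue $1$ on the rational Lie algebra of $F$. By induction on the upper central series, the subgroup $F$ has finitely many orbits for this action. So $F$ has finite index in $\Gamma_0$. We conclude by the theorem of Nekrashevych, which also applies to the original diffeomorphism.
\end{proof}

\section{The proof of Theorem 2}

\subsection{An entire curve with bounded holonomy}

In this subsection the dimensions are arbitrary. For $\xi\in E^+_x$ and $S\le\infty$, put
$$N_S(\xi)=\sup\{\|H_{xy}\xi\| : y\in W^-_x,\ d^-(x,y)\le S\},\qquad N=N_\infty .$$
For finite $S$ the function $N_S$ is upper semicontinuous. The function $N$ is lower semicontinuous, and $2N\le N\circ Df\le\Lambda N$.

\begin{lemma}\label{slide}
Let $S$ be a positive integer or $\infty$. Let $\varphi$ be a holomorphic map from a disc $D$ of centre $z_0$ and radius $\rho$ to an unstable leaf, with $\rho\, N_{KS}(\varphi')\le\epsilon$ on $D$. Let $y\in W^-_{\varphi(z_0)}$ satisfy $d^-(\varphi(z_0),y)\le S$.

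Then $h_{\varphi(z_0)y}\circ\varphi$ extends to a holomorphic map $\psi:D\to W^+_y$. For all $z\in D$ we have $d^-(\varphi(z),\psi(z))\le KS$, and the germ of $\psi$ at $z$ is $h_{\varphi(z)\psi(z)}\circ\varphi$.

For $S=\infty$, the same holds on a disc of any radius, or on $\C$, as soon as $N(\varphi')$ is bounded.
\end{lemma}

\begin{proof}
Join $\varphi(z_0)$ to $y$ by finitely many, and at most $S$, stable steps of length at most $1$. After $j$ steps, each point of the disc has moved by at most $Kj$. So the new disc has speed at most $\epsilon/\rho$ and lies in the $\epsilon$-ball about its centre. The next holonomy is therefore defined on all of it.

If $N(\varphi')$ is bounded, this continues the germ along every path, by discs of locally uniform radius. The last assertion follows from the monodromy theorem.
\end{proof}

The following proposition is the main step. It is a holomorphic counterpart of the continua with small iterates found by R. Ma\~n\'e {\bf [Ma]}.

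\begin{proposition}\label{curve}
Let $\G$ be an intermediate foliation. There is a holomorphic map $\psi:\C\to M$, tangent to $A$, with $\psi'(0)\ne0$ and $N(\psi')\le4$.
\end{proposition}

\begin{proof}
Put $B=(2K)^{\kappa+1}$ and $\eta=\epsilon/(8B)$. Let $\mathcal K$ be the set of holomorphic maps $\varphi$ from the unit disc $\Delta$ to $M$ which are tangent to $A$ and satisfy $\|\varphi'\|\le1$ and $\|\varphi'(0)\|\ge\eta$. It is compact by Montel's theorem, and it is nonempty once $\epsilon$ is small enough. Define
$$a_n=\inf_{\varphi\in\mathcal K}\ \sup_\Delta\|Df^n\varphi'\|>0 .$$
Choose $\varphi_n\in\mathcal K$ with $\sup\|Df^n\varphi_n'\|\le2a_n$. Along a subsequence, $\varphi_n\to\varphi\in\mathcal K$. We claim that the nondecreasing function
$$v(S)=\sup_{z\in\Delta}\,(1-|z|)\,N_S(\varphi'(z))$$
is bounded.

Suppose not. Since $\eta\le v(S)\le(2+S)^\kappa$, we have $v(2KS)\le Bv(S)$ for infinitely many $S$ of the form $(2K)^j$. Fix such an $S$ with $v(S)$ large. Choose $z\in\Delta$ and $y$ with $d^-(\varphi(z),y)\le S$ such that
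$$(1-|z|)\,\|H_{\varphi(z)y}\varphi'(z)\|>\tfrac12v(S),\qquad\text{and put}\quad\rho=\frac{\epsilon(1-|z|)}{4Bv(S)} .$$
Then $\rho\le(1-|z|)/2$. On the closed disc of centre $z$ and radius $\rho$ we have $\rho N_{2KS}(\varphi')\le\epsilon/2$. At its centre we have $\rho\|H_{\varphi(z)y}\varphi'(z)\|>\eta$.

For large $n$ in the subsequence, semicontinuity gives $\rho N_{2KS}(\varphi_n')\le\epsilon$ on this disc. Choose $y_n\to y$ with $d^-(\varphi_n(z),y_n)\le2S$ and $H_{\varphi_n(z)y_n}\to H_{\varphi(z)y}$. By Lemma \ref{slide}, we can slide the disc $\tau\mapsto\varphi_n(z+\rho\tau)$ to $y_n$. The resulting disc $\psi_n$ has speed at most $\epsilon$, and speed more than $\eta$ at $0$. So $\psi_n\in\mathcal K$.

Corresponding points of the two discs are at stable distance at most $2KS$. Their images by $f^n$ are at stable distance at most $1$ for large $n$. Therefore
$$a_n\le\sup\|Df^n\psi_n'\|\le3^\kappa\rho\,\sup\|Df^n\varphi'_n\|\le2\cdot3^\kappa\rho\,a_n .$$
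This is impossible when $v(S)$ is large, since $\rho$ is then small. The claim follows.

After restricting $\varphi$ to a smaller disc and rescaling, we may suppose that $N(\varphi')$ is bounded on $\Delta$. We now use the reparametrization of R. Brody {\bf [Br]}, with $N$ in place of the metric. The numbers
$$m_k=\sup_{z\in\Delta}(1-|z|)\,N(Df^k\varphi'(z))$$
are finite and tend to infinity. Choose $z_k$ at which the expression is at least $m_k/2$, and rescale $f^k\varphi$ about $z_k$. We get a disc of radius at least $m_k/4$ on which $N\le4$, with $N=1$ at the centre. By Lemma \ref{slide}, we can slide it to a position where its speed at the centre is at least $1/2$. This does not change $N$. A subsequence converges to the required curve, because $N$ is lower semicontinuous.
\end{proof}

For $y\in W^-_{\psi(0)}$, let $\psi_y:\C\to W^A_y$ be the curve obtained by sliding $\psi$ to $y$. It has speed at most $4$, and $\psi_y'(0)\neq0$. Near each point of $\C$ it is the composition of $\psi$ with a stable holonomy.

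\subsection{A dichotomy}

From now until the end of Section 3, $\dim E^+=2$.

\begin{proposition}\label{dich}
After passing to a finite cover and an iterate, there is an affine intermediate foliation.
\end{proposition}

We first dispose of the case of a line bundle.

\begin{lemma}\label{line}
Every intermediate foliation with $\dim A=1$ is affine.
\end{lemma}

\begin{proof}
The maps $\zeta_y^{-1}\zeta_x$, $y\in W^A_x$, are biholomorphisms between complex lines, so they are affine. Take $\psi$ from Proposition \ref{curve} and put $x=\psi(0)$. By (\ref{zeta}) and Liouville's theorem, $q_y=\zeta_y^{-1}\circ\psi_y$ is a polynomial for each $y\in W^-_x$. All these polynomials have the same critical points, with the same multiplicities. So their derivatives are proportional. It follows that $\zeta_{y'}^{-1}h_{yy'}\zeta_y$ is linear for $y,y'\in W^-_x$. Since $W^-_x$ is dense, the same holds on every stable leaf by continuity.
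\end{proof}

\begin{proof}[Proof of Proposition \ref{dich}]
Let $\Hol$ be the pseudogroup of stable holonomies of $X\cong\C^2$. It is normalized by $f$, and all its orbits are dense. Let $\V_x$ be the vector space spanned by the germs at $x$ of the functions $p\circ h$, where $p\in\mathcal P$ and $h\in\Hol$. The family $(\V_x)$ is invariant under $\Hol$ and $f$.

The dimension of the space of $m$-jets at $x$ of elements of $\V_x$ is lower semicontinuous in $x$ and $\Hol$-invariant. So it is constant, and these jets form a holomorphic vector bundle. The kernel of the projection onto the $(m-1)$-jets is a holomorphic subbundle $\Sigma_m\subset\mathrm{Sym}^mT^*X$, invariant under $\Hol$ and $f$. Its nonzero elements are the leading forms of the elements of $\V_x$ which vanish to order exactly $m$.

Apply Proposition \ref{curve} with $A=E^+$. By Lemma \ref{nf}, the curves $\psi_x$, for $x$ in the dense subset $X\cap W^-_{\psi(0)}$ of $X$, are polynomial of degree at most $\kappa$. Their germs are permuted by $\Hol$. So there is an integer $d$ such that $g\circ\psi_x$ is a polynomial of degree at most $d$, for all these $x$ and all $g\in\V_x$. Consequently
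\begin{equation}\label{zero}
Q(\psi_x'(0))=0\qquad\text{for all } Q\in(\Sigma_m)_x,\ m>d .
\end{equation}

{\it First case: $\Sigma_m\ne0$ for some $m>d$.} By holonomy, $\Sigma_m$ extends to a holomorphic subbundle of $\mathrm{Sym}^m(TM/E^-)^*$ over $M$. Its common zeros form an analytic subset $Z$ of $\mathbb P(TM/E^-)$, invariant under $f$ and under stable holonomy. The fibres of $Z\to M$ are finite, because the forms have two variables. They are nonempty by (\ref{zero}) and density.

The set of points over a neighbourhood of which $Z$ is an unramified covering is therefore nonempty. It is open and saturated by $\F^-$, so it is all of $M$. A component of $Z$ is thus a finite cover of $M$ to which an iterate of $f$ lifts. It carries a tautological holomorphic line field in $TM/E^-$, invariant under holonomy. This line field defines an intermediate foliation with $\dim A=1$, and Lemma \ref{line} applies.

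{\it Second case: $\Sigma_m=0$ for all $m>d$.} Then the spaces $\V_x$ have the same finite dimension. For $g\in\V_o$, the germs $g\circ f^n$ belong to $\V_o$. So they are defined on a fixed ball, where they grow at most exponentially in $n$. The formula $g=(g\circ f^n)\circ f^{-n}$ extends $g$ to an entire function of polynomial growth. Thus $\V_o$ is a space $\V$ of polynomials.

A basis of $\V_x$ remains a basis at nearby points. So $\V_x$ consists of the germs of $\V$ for every $x$. Since $\V$ contains the coordinates, each germ of $\Hol$ and its inverse are polynomial. Together with $f$, these maps generate a group of polynomial automorphisms of $\C^2$ which preserves $\V$. This group has bounded degree.

A group of polynomial automorphisms of $\C^2$ of bounded degree is conjugate, by a polynomial automorphism, to a group of triangular maps or to a group of affine maps. Indeed it is a bounded subgroup of Jung's amalgamated product (see {\bf [FM]}, Section 2, and {\bf [Se]}, I.4.3).

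A triangular group preserves a holomorphic line field, and Lemma \ref{line} applies again. In the affine case, $\F^-$ has an $f$-invariant transverse affine structure. Restricting its charts to the unstable leaves, we get maps $\zeta_x$ defined near $0\in E^+_x$. They extend to a linearization by $\zeta_x=f^n\circ\zeta_{f^{-n}x}\circ D_xf^{-n}$. So the foliation whose only leaf is $M$ is affine.
\end{proof}

By Lemma \ref{solv}, it remains to show, for $\dim A=2$ and for $\dim A=1$, that the stable holonomy is complete and that $\Gamma$ is virtually solvable.

\subsection{The case $\dim A=2$}

Here $t:\wt M\to\C^2$ maps each unstable leaf bijectively onto $\C^2$. The shadows of a stable path depend continuously on their level, so the stable holonomy is complete. By Lemma \ref{gps}, $\Gamma$ acts faithfully on $\C^2$ by affine maps. Denote by $L_g$ the linear part of $g\in\Gamma$.

Every invertible affine map has an orbit of at most polynomial growth. To see this, split off the generalized eigenspace of the eigenvalue $1$ and take the fixed point in the other factor. Let $a$ be a point of such an orbit of $g$. Let $\gamma_j$ be the concatenation of $j$ successive $g$-translates of a path from $x$ to $gx$. Along $\gamma_j$, the vector $\xi$ at level $a$ satisfies
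$$\|\xi\|\le C_g\,\big(1+\max_{0\le i\le j}|g^{-i}a|\big).$$
By Lemma \ref{shadow}$(i)$, the norms $\|P_{\gamma_j}^{\pm1}\|$ grow at most polynomially in $j$. Up to a fixed identification, $P_{\gamma_j}=L_g^{-j}$. So the eigenvalues of $L_g$ have modulus one.

If the group $\{L_g\}$ preserves a line, then $\Gamma$ is solvable. Otherwise it spans the matrix algebra, by Burnside's theorem. Its traces are bounded, so it is a bounded group. Then $P_\gamma$ is bounded for all paths, and $\Gamma$ has subexponential growth by Lemma \ref{shadow}$(ii)$. Being linear, it is virtually solvable by the Tits alternative {\bf [Ti]}.

\subsection{The case $\dim A=1$}

Now $\G$ has codimension one, and all its leaves are dense.

\begin{lemma}\label{growth}
The leaves of $\G$ have subexponential growth.
\end{lemma}

\begin{proof}
Let $\omega(R)$ be the supremum of $\log\|P_\gamma\|$ over the leafwise paths of length at most $R$. It is subadditive, so $\beta=\lim\omega(R)/R=\inf\omega(R)/R$ exists. Put
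$$e(R)=\sup_{r\le R}\,(\omega(r)-\beta r)=o(R).$$
Choose $\gamma:[0,R]\to\wt G$ of speed at most $1$ with $\log\|P_\gamma\|\ge\beta R-1$. Since $A$ is a line bundle, the norms of the transports are multiplicative. So for $r\le s$,
$$\log\|P_{r\to s}\|\ge\beta R-1-\omega(r)-\omega(R-s)\ge-1-2e(R).$$
By (\ref{xi}) with $r_0=R$, we get $\|\xi\|\le CR\,e^{2e(R)}=e^{o(R)}$. Lemma \ref{shadow}$(i)$ gives $\beta R-1\le o(R)$. Thus $\beta=0$, and Lemma \ref{shadow}$(ii)$ applies.
\end{proof}

By a theorem of J. Plante {\bf [Pl]}, a foliation of a compact manifold with a leaf of subexponential growth has a nonzero invariant transverse measure, finite on compact sets. These measures form a cone with compact convex base, on which $f$ acts. By the Schauder--Tychonoff theorem one of them, $\nu$, satisfies $\nu\circ f=\lambda\nu$ for some $\lambda>0$. It has full support, since the leaves are dense.

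We now combine $\nu$ with the transverse conformal structure. For quasiconformal Anosov flows, a conformal structure and a smooth measure scaled by the dynamics are combined into a metric in {\bf [Fa]}. Our measure is not known to be smooth, and we use the Koebe theorem instead.

Fix a finite atlas of holomorphic submersions to $\C$ defining $\G$. For each $x$, choose one which is defined on a ball of uniform radius about $x$. Let $D(x,\rho)$ be the disc of radius $\rho$ about the image of $x$. Take $\epsilon_1$ small and $L_0\ge2$ such that the maps induced by $f^{\pm1}$, and the holonomies along leafwise paths of length at most $1$, are univalent and $L_0$-Lipschitz on the discs $D(x,\epsilon_1)$. We may suppose that $D(x,2L_0\epsilon_1)$ lies in the image of a small ball of $W^+_x$.

\begin{lemma}\label{equi}
There is $\rho_0>0$ such that the holonomy of $\G$ along any leafwise path, from $x$ to $y$, is defined on $D(x,\rho_0)$ and maps it into $D(y,\epsilon_1)$.
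\end{lemma}

\begin{proof}
Discs of a fixed radius have measure bounded above and below. For a fixed small $\epsilon_2$, the map $f^{-n}$ sends $D(f^nx,\epsilon_2)$ univalently into $D(x,C2^{-n})$. So $\nu(D(x,C2^{-n}))\ge\lambda^{-n}/C$. A fixed disc contains arbitrarily many disjoint discs of this kind, and hence $\lambda>1$. On the other hand, if $L_0^n\rho\le\epsilon_1$, then $f^n$ sends $D(x,\rho)$ univalently into $D(f^nx,\epsilon_1)$. So $\nu(D(x,\rho))\le C\lambda^{-n}$.

Thus there are $\alpha,\alpha'>0$ such that each disc $D$ of radius $\rho$ contained in some $D(x,L_0\epsilon_1)$ satisfies
$$C^{-1}\rho^{\alpha'}\le\nu(D)\le C\rho^{\alpha}.$$

Let $g:D(x,\rho_0)\to D(y,L_0\epsilon_1)$ be a univalent holonomy sending centre to centre. Let $z$ be at distance $\delta$ from the boundary of $D(x,\rho_0)$. By the Koebe theorem, the image of the disc of radius $\delta$ about $z$ contains a disc of radius $\delta|g'(z)|/4$. Since $g$ preserves $\nu$, we get $|g'(z)|\le C\delta^{\theta-1}$, where $\theta=\alpha/\alpha'$. Integrating along the radii, we see that the image of $g$ lies in $D(y,C\rho_0^\theta)$.

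Choose $\rho_0\le\epsilon_1$ with $C\rho_0^\theta\le\epsilon_1$. The lemma follows by induction on the number of unit steps in the path.
\end{proof}

Near $o$, the Koenigs theorem gives a holomorphic submersion $w$ defining $\G$, with $w\circ f=\mu w$ and $|\mu|>1$. This equation extends $w$ to a surjective submersion $X\to\C$. Any two points of $X$ are brought into one foliation box by some $f^{-n}$. So the fibres of $w$ are exactly the leaves $W^A_x$, $x\in X$.

\begin{lemma}
In the coordinate $w$, the holonomies of $\G$ are affine.
\end{lemma}

\begin{proof}
Let $Y\subset\C$ be compact. It is contained in the image under $w$ of a compact subset of $X$. Since the fibres of $w$ are connected, each holonomy germ based in $Y$ is given by a path which starts in this compact set and ends in $X$. By Lemma \ref{equi}, the germ extends, as a holonomy, to a disc whose radius depends only on $Y$. By the monodromy theorem it extends to an entire function. So does its inverse. Hence it is an automorphism of $\C$.
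\end{proof}

So $w$ extends to a developing map $w:\wt M\to\C$. It is equivariant for an affine action of $\Gamma$, and $w\circ\tilde f=\mu w$.

On each unstable leaf $W^+_x$ the fibres of $w$ are connected, by the same argument as on $X$. Moreover $w(W^+_x)=\C$. Indeed, by cocompactness, $w(B^+(z,1))$ contains the disc of radius $\|dw_z|_{E^+}\|/C$ about $w(z)$, for all $z$. Take $z=\tilde f^{-n}x$ and apply $\tilde f^n$. We find that $w(W^+_x)$ contains the disc of radius $2^n\|dw_x|_{E^+}\|/C$ about $w(x)$.

\begin{lemma}
The stable holonomy is complete and $\Gamma$ is solvable.
\end{lemma}

\begin{proof}
Fix a stable leaf $W^-$ of $\wt M$. For $(y,a)\in W^-\times\C$, the set $F(y,a)=W^+_y\cap w^{-1}(a)$ is a single leaf tangent to $A$. Given $(y_0,a_0)$, choose a local section $a\mapsto z(y_0,a)\in F(y_0,a)$. The holonomy $h_{y_0y}$ is defined on any given compact subset of $W^+_{y_0}$ if $y$ is close enough to $y_0$. So we can put $z(y,a)=h_{y_0y}(z(y_0,a))$ near $(y_0,a_0)$. The formula
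$$\zeta_{z(y_0,a)}(\xi)\longmapsto\zeta_{z(y,a)}\big(H_{z(y_0,a)\,z(y,a)}\,\xi\big)$$
defines bijections $F(y_0,a)\to F(y,a)$, continuous in all the variables. As $y$ moves, the image point describes a shadow of the stable path $z(y,a)$. So it stays in one stable leaf.

These local extensions of the holonomy agree with each other, by the local product structure. Along a given stable path, and over a given compact set of values $a$, finitely many of them suffice. This proves completeness.

By Lemma \ref{gps}, $\Gamma$ acts faithfully on the space of stable leaves, which is $X$. It acts on the values of $w$ through the affine group of $\C$. The kernel of this action preserves each fibre of $w$ in $X$, and acts on it affinely because $\G$ is affine. So the kernel is metabelian, and $\Gamma$ is solvable.
\end{proof}

By Lemma \ref{solv}, Theorem 2 is proved. \qed

\section{Proof of Theorem 1}

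\subsection{Polynomial coordinates}

After replacing $f$ by $f^{-1}$ if necessary, we have $\dim E^+=2$. So Theorem 2 and Lemma \ref{gps} apply. Let $\tilde o\in\wt M$ be fixed by a lift $\hat f$ of an iterate of $f$, and let $X^\pm$ be its leaves. Both foliations are holomorphic, so the product decomposition
$$\wt M\to X^+\times X^-,\qquad x\mapsto(x^+,x^-),$$
is a biholomorphism. With the coordinates of Subsection 2.1 on the two factors, $\wt M$ becomes $\C^n$.

\begin{lemma}\label{poly}
The deck transformations and the lifts of $f$ are polynomial maps of $\C^n$, of bounded degree.
\end{lemma}

\begin{proof}
The conjugacy of Theorem 2 lifts to a homeomorphism from $\wt M$ to a nilpotent Lie group $N$, which is a quasi-isometry. After a translation, it carries $\hat f$ to a hyperbolic automorphism. It carries the leaves to the cosets of the expanded and contracted subgroups $N^\pm$.

The factors of the decomposition $N=N^+N^-$ are polynomial in exponential coordinates, and these coordinates grow at most polynomially with the distance. So $\hat f^{-j}x^+$ lies in a fixed compact subset of $X^+$ for some $j\le C\log(2+d(\tilde o,x))$. The same argument applies to $x^-$. As in Lemma \ref{nf}, we get
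$$|x^\pm|\le(2+d(\tilde o,x))^\kappa .$$

Let $g$ be one of the maps in the statement. It is Lipschitz and holomorphic, and it has the form $(g^+,g^-)$. By Lemma \ref{nf} and the last inequality, $|g^\pm(z)|\le C_g(2+|z|)^{\kappa^2}$ for $z\in X^\pm$. We conclude by Liouville's theorem.
\end{proof}

Y. Benoist and K. Dekimpe proved in {\bf [BD]} that {\it two properly discontinuous cocompact actions of a virtually polycyclic group on $\mathbb R^m$, by polynomial maps of bounded degree, are conjugate by a polynomial automorphism of $\mathbb R^m$.}

Let $\Gamma_0$ be the largest nilpotent normal subgroup of $\Gamma$. It has finite index in $\Gamma$, and it is a lattice in $N$. Apply this theorem to its action on $\C^n$ and to its action by left translations on $N$, in exponential coordinates. We get a $\Gamma_0$-equivariant real polynomial isomorphism $\Psi:\C^n\to N$.

For $u\in N$, put $\ell_u(z)=\Psi^{-1}(u\,\Psi(z))$. Then $\bar\partial\ell_u$ depends polynomially on $u$ and vanishes for $u\in\Gamma_0$. A lattice is Zariski dense in $N$, so all the maps $\ell_u$ are holomorphic. Thus $\Psi$ carries the complex structure of $\wt M$ to a left-invariant one.

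Let $g$ be a deck transformation or a lift of $f$, read on $N$ through $\Psi$. It normalizes $\Gamma_0$. So there is an automorphism $\alpha$ of $N$ such that $g(u)=\alpha(u)g(1)$ for $u\in\Gamma_0$. By Lemma \ref{poly} both sides are polynomial in $u$, so the equality holds on $N$. Hence $g$ is affine, and Theorem 1 is proved. \qed

\subsection{Proof of the corollaries}

If $\dim M\le5$, one of $E^\pm$ has dimension one or two. The first case is covered by {\bf [Gh]} and {\bf [Zh1]}, and the second by Theorem 1. This proves Corollary 1.

If $\Omega$ is a holomorphic volume form on $M$, then $f^*\Omega=c\,\Omega$ for a constant $c$. Integrating $\Omega\wedge\bar\Omega$ gives $|c|=1$. So $f$ preserves a volume and is therefore transitive. This proves Corollary 2. \qed

\medskip
Proposition \ref{curve} holds in all dimensions, whereas Subsections 3.2 to 3.4 use $\dim E^+=2$. Two natural questions remain.

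\begin{question}
Does Theorem 2 hold when $\dim E^+\ge3$?
\end{question}

\begin{question}
Is every holomorphic Anosov diffeomorphism of codimension two transitive?
\end{question}

\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

{\bf [BD]} Y. Benoist and K. Dekimpe, The uniqueness of polynomial crystallographic actions, {\it Math. Ann.} 322 (2002) 563--571.

{\bf [Bi]} R. Bieri, Gruppen mit Poincar\'e-Dualit\"at, {\it Comment. Math. Helv.} 47 (1972) 373--396.

{\bf [BL]} Y. Benoist and F. Labourie, Sur les diff\'eomorphismes d'Anosov affines \`a feuilletages stable et instable diff\'erentiables, {\it Invent. Math.} 111 (1993) 285--308.

{\bf [BM]} M. Brin and A. Manning, Anosov diffeomorphisms with pinched spectrum, {\it Lecture Notes in Math.} 898 (1981) 48--53.

{\bf [Br]} R. Brody, Compact manifolds and hyperbolicity, {\it Trans. Amer. Math. Soc.} 235 (1978) 213--219.

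{\bf [Ca]} S. Cantat, Diff\'eomorphismes holomorphes Anosov, {\it Comment. Math. Helv.} 79 (2004) 779--797.

{\bf [Fa]} Y. Fang, Smooth rigidity of uniformly quasiconformal Anosov flows, {\it Ergod. Th. and Dynam. Sys.} 24 (2004) 1937--1959.

{\bf [FM]} S. Friedland and J. Milnor, Dynamical properties of plane polynomial automorphisms, {\it Ergod. Th. and Dynam. Sys.} 9 (1989) 67--99.

{\bf [Gh]} \'E. Ghys, Holomorphic Anosov systems, {\it Invent. Math.} 119 (1995) 585--614.

{\bf [KH]} A. Katok and B. Hasselblatt, {\it Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

{\bf [Ma]} R. Ma\~n\'e, Expansive homeomorphisms and topological dimension, {\it Trans. Amer. Math. Soc.} 252 (1979) 313--319.

{\bf [Ne]} V. Nekrashevych, Locally connected Smale spaces, pinched spectrum, and infra-nilmanifolds, {\it Adv. Math.} 374 (2020); arXiv:1210.7383.

{\bf [Pl]} J. F. Plante, Foliations with measure preserving holonomy, {\it Ann. of Math.} 102 (1975) 327--361.

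{\bf [RR]} J.-P. Rosay and W. Rudin, Holomorphic maps from $\C^n$ to $\C^n$, {\it Trans. Amer. Math. Soc.} 310 (1988) 47--86.

{\bf [Sa]} V. Sadovskaya, On uniformly quasiconformal Anosov systems, {\it Math. Res. Lett.} 12 (2005) 425--441.

{\bf [Se]} J.-P. Serre, {\it Trees}, Springer, 1980.

{\bf [Ti]} J. Tits, Free subgroups in linear groups, {\it J. Algebra} 20 (1972) 250--270.

{\bf [Zh1]} J. Zhang, Codimension-one holomorphic Anosov diffeomorphisms, arXiv:2609.37695.

{\bf [Zh2]} J. Zhang, Invariant complex structures for affine automorphisms: a cocycle viewpoint, arXiv:2606.17794.
}
\end{document}
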